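\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\bangle}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A polyhedron comparison theorem for cone manifolds]{A polyhedron comparison theorem for Euclidean cone 3-manifolds, and its converse}
\author{Claude}
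\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact $3$-manifold glued from Euclidean tetrahedra, with nonempty boundary or infinite fundamental group. Suppose that the total angle is at most $2\pi$ around each interior edge and at most $\pi$ along each boundary edge. We prove that a piecewise smooth metric on $M$ with nonnegative scalar curvature, mean convex faces and no larger angles is flat and has the same angles. This extends dihedral rigidity from convex polyhedra in $\RR^3$ to models with interior cone singularities and arbitrary holonomy. Conversely, rigidity fails as soon as one edge of the model exceeds the angle bound.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on sectional curvature can be read off from the angles of geodesic triangles. Gromov \cite{Gr} proposed that polyhedra with mean convex faces should detect scalar curvature in the same way. His dihedral rigidity conjecture is usually stated as follows.

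\begin{conj}\label{conj}
Let $P\subset\RR^n$ be a compact convex polyhedron. If a smooth metric $g$ on $P$ has scalar curvature $R(g)\ge0$, mean convex faces, and dihedral angles nowhere larger than the Euclidean ones, then $g$ is flat.
\end{conj}

Using capillary minimal surfaces, Li \cite{Li} proved this for three-dimensional cones and prisms under additional restrictions on the angles; see \cite{Li2} for prisms of higher dimension. The conjecture is now a theorem. Wang--Xie--Yu \cite{WXY} approached it through index theory on polyhedra, and gave a separate account of dimension three in \cite{WXY3}. Brendle \cite{Br} and Brendle--Wang \cite{BW} treated matching and acute angles by smoothing the boundary, and Bi \cite{Bi} extended their method to all convex polyhedra. Wang--Xie \cite{WX} removed the spin assumption from the version for maps of nonzero degree.

In these results the model is smooth in its interior. The proofs of the general case handle a vertex by deforming the normals of the adjacent faces to a single vector. A polyhedron glued from Euclidean pieces, on the other hand, usually has cone singularities along interior edges. Its normals then lie in a flat bundle with holonomy, and this deformation is not available. In this paper we determine which three-dimensional polyhedra with boundary, in this general sense, can serve as models.

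\begin{defi}
Let $M$ be a compact connected triangulated $3$-manifold, possibly with boundary. A \emph{polyhedral metric} $g$ on $M$ consists of a smooth Riemannian metric on each closed tetrahedron, such that the metrics induced on each common triangle agree.
\begin{enumerate}
\item For a triangle $F$, let $H_F(g)$ be the sum of the mean curvatures of $F$ in the one or two tetrahedra containing it. We use outward normals, so that the boundary of the unit ball has mean curvature $2$.
\item For an edge $e$, let $\alpha_e(g)$ be the sum of the dihedral angles at $e$ of the tetrahedra containing it. This is a function on $e$.
\item If a polyhedral metric $g_0$ has constant coefficients on each tetrahedron, we call $(M,g_0)$ a \emph{flat polyhedron}. It is \emph{convex} if $\alpha_e(g_0)\le2\pi$ for all interior edges and $\alpha_e(g_0)\le\pi$ for all boundary edges.
\end{enumerate}
\end{defi}

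Every convex polyhedron in $\RR^3$ is an example. Another is given by twenty regular tetrahedra glued around a vertex in the pattern of an icosahedron; it has twelve singular interior edges of angle $5\arccos\frac13<2\pi$. Polyhedra of this kind also arise in the proof of Alexandrov's embedding theorem by Bobenko--Izmestiev \cite{BI}. Our comparison theorem requires no sign condition on the curvature of $g$.

\begin{theo}\label{thm.comparison}
Let $(M,g_0)$ be a convex flat polyhedron such that
\begin{equation}\label{top}
\partial M\ne\emptyset\quad\text{or}\quad\pi_1(M)\text{ is infinite}.
\end{equation}
Let $g$ be a polyhedral metric with $\alpha_e(g)\le\alpha_e(g_0)$ along every edge. Then there is a nonzero function $u\in H^1(M)$ such that, with respect to $g$,
\[
\int_M\big(6|\nabla u|^2+R(g)u^2\big)+2\sum_F\int_FH_F(g)u^2\le0.
\]
\end{theo}

When the curvatures are nonnegative, we obtain rigidity.

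\begin{theo}\label{thm.rigidity}
In Theorem \ref{thm.comparison}, suppose also that $R(g)\ge0$ and that $H_F(g)\ge0$ for all $F$. Then $\alpha_e(g)=\alpha_e(g_0)$ along every edge, and $(M,g)$ is a Euclidean cone manifold in the following sense:
\begin{enumerate}
\item $g$ is flat on each tetrahedron;
\item the outward second fundamental forms of each triangle add up to zero;
\item interior edges of angle less than $2\pi$ and boundary edges of angle less than $\pi$ are geodesics.
\end{enumerate}
Moreover, on the universal cover of $M$ and away from the edges, there is a parallel isometry between the tangent bundles of $g$ and $g_0$ which matches the outward unit normals of the boundary.
\end{theo}

A smooth metric on a convex polyhedron $P\subset\RR^3$ is a polyhedral metric for any linear triangulation of $P$, and the hypotheses hold with equality on the auxiliary interior triangles and auxiliary edges. Thus Theorem \ref{thm.rigidity} contains Conjecture \ref{conj} for $n=3$.

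Taking $g$ to be piecewise flat gives a global theorem of Stoker type: the angles of a convex flat polyhedral ball, with a given triangulation, determine its linear holonomy. For closed Euclidean cone manifolds, Mazzeo--Montcouquiol \cite{MM} proved an infinitesimal statement of this kind for angles less than $2\pi$, and Porti--Weiss \cite{PW} proved global results for angles at most $\pi$.

The convexity assumption cannot be weakened, even on a single edge.

\begin{theo}\label{thm.converse}
Let $(M,g_0)$ be a flat polyhedron which is not convex. Then there is a polyhedral metric $g$ on $M$ with $R(g)>0$, with $H_F(g)=0$ for all $F$, and with $\alpha_e(g)=\alpha_e(g_0)$ for all $e$.
\end{theo}

Hence \emph{a flat polyhedron satisfying \eqref{top} is dihedrally rigid if and only if it is convex}. Earlier examples of what can go wrong at large angles are due to Li--Mantoulidis \cite{LM} and B\"ar--Hanke--Schick \cite{BHS}.

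We do not know whether Theorems \ref{thm.comparison} and \ref{thm.rigidity} hold for closed $M$ with finite fundamental group. The index used below vanishes in that case. The same difficulty occurs for smooth models of odd dimension; see the discussion in \cite{FSS}.

We now describe the proof. As in Goette--Semmelmann \cite{GS}, Lott \cite{Lo} and Wang--Xie--Yu \cite{WXY,WXY3}, we use the Dirac operator of $g$ twisted by the spinors of the model. From \cite{WXY,WXY3} we also take two further ideas: the angle comparison yields self-adjointness on $H^1$, and the case of equality can be reached from that of strict inequality. Related analysis on conical spaces appears in \cite{Ch,AGR,CHSS,JW}.

The new point is the computation of the index. We work with sections for which $\int|\psi|^2/\rho$ is finite, where $\rho$ is the distance to the edges. This condition is familiar from the Dirac--Coulomb operator \cite{Wu}. On this space the operator turns out to be Fredholm for \emph{every} polyhedral metric, whatever its angles. At a vertex, the reason is simply that the link of the model has positive area (Lemma \ref{lem.link}). We can therefore deform $g$ linearly to $g_0$, ignoring the angle comparison along the way, and read off the index at $g_0$. When $\pi_1(M)$ is infinite we also twist by a family of flat line bundles, following an idea of Lusztig that was brought to scalar curvature by Gromov--Lawson \cite{GL}.

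Section 2 constructs a harmonic section and proves that it has finite energy. Theorems \ref{thm.comparison} and \ref{thm.rigidity} are deduced in Section 3. In Section 4 we use a singular solution of the Dirac equation at a non-convex edge to prove Theorem \ref{thm.converse}. The appendix contains two auxiliary lemmas.

\section{Existence and regularity}

Throughout this section $g_0$ is convex. Unless stated otherwise, $g$ is an arbitrary polyhedral metric. We prove the following theorem, whose notation is explained in Section \ref{sec.prelim}.

\begin{theo}\label{thm.existence}
Assume the hypotheses of Theorem \ref{thm.comparison}. After replacing $M$ by a finite cover, there are an invariant $g_0$-parallel real $1$-form $a$ and a nonzero invariant section $\psi\in\cH_g$, either even or odd, such that $(D+ic(a))\psi=0$.
\end{theo}

\subsection{Preliminaries}\label{sec.prelim}

Let $Y$ be the double of $M$ and $\iota$ its reflection. If $\partial M=\emptyset$, let $Y=M$ and $\iota=\mathrm{id}$. ``Invariant'' means invariant under $\iota$, and all metrics are extended invariantly. Angles and mean curvatures along $\partial M$ are doubled, so that $\alpha_e(g_0)\le2\pi$ for every edge of $Y$. Let $\Gamma\subset Y$ be the union of the closed edges, let $Y^\circ=Y\setminus\Gamma$, and let $\rho$ be the $g_0$-distance to $\Gamma$. We write $\|\cdot\|$ for $L^2$ norms, and $\partial$ for derivatives in affine coordinates on a tetrahedron. For $p\in\Gamma$, let $g_p$ be the metric near $p$ obtained by freezing the coefficients of $g$ at $p$ on each tetrahedron containing $p$.

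Glue the tangent bundles of the tetrahedra along each open triangle, using the identity on its tangent plane and matching the outward $g$-unit normal of one side with the inward one of the other. This gives a Euclidean vector bundle $T_g$ over $Y^\circ$. The bundle $T_0=T_{g_0}$ is the tangent bundle of the flat manifold $(Y^\circ,g_0)$. We denote its connection by $\nabla^0$ and identify it with its dual.

\begin{lemm}\label{lem.U}
There are invariant bundle isometries $U_g:T_g\to T_0$, with $U_{g_0}=\mathrm{id}$, such that on each tetrahedron $U_g(x)$ is a fixed smooth function of $g(x)$ and $\mu(x)$. Here $\mu$ takes values in a compact simplex, is smooth away from $\Gamma$, does not depend on $g$, and satisfies $|\partial\mu|\le C/\rho$.
\end{lemm}

\begin{proof}
Fix a tetrahedron. For each face $F$, let $\ell_F$ be the barycentric coordinate vanishing on $F$, and put $\mu_F=\ell_F^{-1}/\sum_{F'}\ell_{F'}^{-1}$. These functions extend smoothly to the open faces, with $\mu_F=1$ on $F$, and $|\partial\mu_F|\le C/\rho$.

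For an inner product $\gamma$, let $U_F(\gamma)$ be the isometry from $\gamma$ to $g_0$ which matches the outward unit normals of $F$ and is $g_0$-symmetric and positive on the plane of $F$. Put $\gamma_t=(1-t)g_0+tg(x)$, and solve
\[
\dot U_t=U_tA_t,\qquad U_0=\mathrm{id},\qquad A_t=\sum_F\mu_F(x)\,U_F(\gamma_t)^{-1}\frac{d}{dt}U_F(\gamma_t).
\]
Both $\gamma_t$ and $U_t^*g_0$ solve the linear equation $\dot G=G(A_t\cdot,\cdot)+G(\cdot,A_t\cdot)$ with initial value $g_0$. Hence $U_g(x):=U_1$ is an isometry. On $F$ it equals $U_F(g(x))$, so it respects the gluing.
\end{proof}

Let $\cS=\bigwedge^*T_0\otimes\CC$, graded by parity. For $w\in T_0$ and $v\in T_g$ put
\[
\hat c(w)=w\wedge{}+w\lrcorner,\qquad c_0(w)=w\wedge{}-w\lrcorner,\qquad c(v)=c_0(U_gv).
\]
The operators $c(v)$ and $\hat c(w)$ anticommute, and together they generate $\operatorname{End}\cS$. For a $1$-form $a$, we write $c(a)$ for $c$ of its $g$-dual. On each tetrahedron, $U_g$ carries the Levi-Civita connection of $g$ to a connection $\nabla^0+\omega$ on $T_0$. With orthonormal frames $w_j$ of $T_0$ and $v_j$ of $T_g$, define
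\[
\nabla=\nabla^g=\nabla^0+\tfrac14\sum_{j,l}\bangle{\omega w_j,w_l}c_0(w_j)c_0(w_l),\qquad D=D_g=\sum_jc(v_j)\nabla_{v_j}.
\]
The connection $\nabla$ is real, and both $c$ and $\hat c$ are parallel. Locally $D$ is the spin Dirac operator of $g$ twisted by a flat bundle. It is odd, commutes with $\iota$, and is symmetric on sections with compact support in $Y^\circ$.

In Fermi coordinates along an open triangle, $D$ has a Lipschitz symbol and bounded lower order terms. By Friedrichs' lemma, a section with $\psi,D\psi\in L^2_{\rm loc}(Y^\circ)$ therefore lies in $H^1_{\rm loc}(Y^\circ)$. For uniformly positive metrics $g,g'$ that are bounded in $C^1$, Lemma \ref{lem.U} gives
\begin{equation}\label{perturb}
\begin{aligned}
|\nabla^g\psi-\nabla^{g'}\psi|&\le C\big(\rho^{-1}|g-g'|+|\partial g-\partial g'|\big)|\psi|,\\
|D_g\psi-D_{g'}\psi|&\le C|g-g'|\big(|\nabla^0\psi|+\rho^{-1}|\psi|\big)+C|\partial g-\partial g'||\psi|.
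\end{aligned}
\end{equation}

\begin{lemm}\label{lem.lich}
If $\psi$ is an $H^1$ section with compact support in $Y^\circ$, then
\begin{equation}\label{lich}
\|D\psi\|^2=\|\nabla\psi\|^2+\frac14\int_YR(g)|\psi|^2+\frac12\sum_F\int_FH_F(g)|\psi|^2.
\end{equation}
\end{lemm}

\begin{proof}
We may assume that $\psi$ is continuous and piecewise smooth. On one tetrahedron, with outward normal $\nu$ and mean curvature $H$, the Lichnerowicz formula reads
\[
\int\Big(|\nabla\psi|^2+\frac R4|\psi|^2-|D\psi|^2\Big)=\sum_F\int_F\Big(\operatorname{Re}\bangle{c(\nu)D^F\psi,\psi}-\frac H2|\psi|^2\Big).
\]
Here $D^F$ is the Dirac operator along $F$ formed with the intrinsic connection of $F$. It depends only on the induced metric and on $U_g|_F$, so it is the same from both sides. Since $\nu$ changes sign, the terms containing $D^F$ cancel in the sum.
\end{proof}

Combine \eqref{lich} with the trace inequality for $|\psi|$ on each tetrahedron, and then apply the result to $\rho^{1/2}\psi$. For $\psi$ as in the lemma, we obtain
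\begin{align}
\|\nabla\psi\|&\le C(\|D\psi\|+\|\psi\|),\label{garding}\\
\|\rho^{1/2}\nabla^0\psi\|&\le C(\|\rho^{1/2}D\psi\|+\|\rho^{-1/2}\psi\|).\label{wgarding}
\end{align}
The constants are uniform under $C^2$-small changes of $g$. We use three Hilbert spaces of sections of $\cS$ over $Y^\circ$:
\begin{gather*}
\cW=\{\psi:\rho^{1/2}\nabla^0\psi,\ \rho^{-1/2}\psi\in L^2\},\qquad\cL=\{\psi:\rho^{1/2}\psi\in L^2\},\\
\cH_g=\{\psi:\nabla^g\psi,\ \psi\in L^2\}.
\end{gather*}
The first two do not depend on $g$.

Cutting off at $\rho\sim\ep$ shows that compactly supported sections are dense in $\cW$. Hence $\int\bangle{D\psi,\phi}=\int\bangle{\psi,D\phi}$ for $\psi,\phi\in\cW$. The same cutoffs and \eqref{wgarding} show that
\begin{equation}\label{maxdom}
\rho^{-1/2}\psi\in L^2\ \text{ and }\ D\psi\in\cL\quad\Longrightarrow\quad\psi\in\cW.
\end{equation}
Compactly supported sections are also dense in $\cH_g$: first replace $\psi$ by the bounded section $\psi\min(1,T/|\psi|)$ with $T$ large, and then use logarithmic cutoffs along $\Gamma$. Thus \eqref{lich} and \eqref{garding} hold on $\cH_g$. Finally $\cH_g\subset\cW$, because $|\psi|\in L^6$ for $\psi\in\cH_g$, while $\rho^{-1}\in L^{3/2}$.

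\subsection{Estimates at the edges and the vertices}

\begin{lemm}\label{lem.edge}
Let $p$ be an interior point of an edge $e$. Put $\alpha=\alpha_e(g)(p)$ and $\alpha^0=\alpha_e(g_0)$, and let $r$ be the $g_p$-distance to $e$. If $m<\alpha^0/(2\alpha)$, then
\[
\|r^{1/2}D\psi\|\ge m\|r^{-1/2}\psi\|
\]
for all $\psi\in\cW$ supported in a sufficiently small neighborhood of $p$.
\end{lemm}

\begin{proof}
By \eqref{perturb} and \eqref{wgarding}, the norm $\|r^{1/2}(D_g-D_{g_p})\psi\|$ is at most $\delta(\|r^{1/2}D_g\psi\|+\|r^{-1/2}\psi\|)$, where $\delta\to0$ as the neighborhood shrinks. It therefore suffices to treat
\[
g=g_p=dr^2+r^2d\theta^2+dz^2,\qquad\theta\in\RR/\alpha\ZZ,
\]
with $m=\alpha^0/(2\alpha)$. In this case $\nabla$ is flat. Write $c_r,c_\theta,c_z$ for Clifford multiplication by the unit coordinate vectors. They commute with $\nabla'=\nabla_{\partial_\theta}-\frac12c_rc_\theta$, and
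\[
D=D'+r^{-1}\cA,\qquad D'=c_r\Big(\nabla_r+\frac1{2r}\Big)+c_z\nabla_z,\qquad\cA=c_\theta\nabla'.
\]
The symmetric operators $r^{1/2}D'r^{1/2}$ and $\cA$ anticommute. Consequently $\|r^{1/2}D\psi\|\ge\|\cA r^{-1/2}\psi\|$. It remains to show that, on each circle around $e$,
\begin{equation}\label{gap}
\|\nabla'\psi\|\ge\frac{\alpha^0}{2\alpha}\|\psi\|.
\end{equation}

The holonomy of $\nabla'$ around the circle is real and orthogonal. It commutes with all $c(v)$, and it acts on the $\hat c(w)$ by the holonomy of $T_0$, which is a rotation through $\alpha^0$ about $e$. So it equals $\pm\exp\big(\frac12\alpha^0\hat c(w_1)\hat c(w_2)\big)$ for an orthonormal pair $w_1,w_2$ normal to $e$. By continuity, its eigenvalues do not change when $g_p$ is deformed linearly to $g_0$. For $g_0$ the section $1$ is $\nabla$-parallel, so $\nabla'$ has eigenvalues $\pm i/2$ on the span of $1$ and $c_rc_\theta1$. The eigenvalues of the holonomy are therefore $e^{\pm i\alpha^0/2}$.

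It follows that the eigenvalues of $\nabla'$ for $g_p$ are $i(2\pi j\pm\alpha^0/2)/\alpha$, $j\in\ZZ$. Since $\alpha^0\le2\pi$, this proves \eqref{gap}.
\end{proof}

Now let $p$ be a vertex, and let $r$ be the $g_p$-distance to $p$. Then $g_p=dr^2+r^2g_L$, where the link $L$ is a sphere of curvature $1$ with cone points $q_j$ of angles $\alpha_j$. Let $L_0$ be the link of $p$ for $g_0$, with corresponding angles $\alpha_j^0$. Let $s$ be the distance in $L$ to the cone points, so that $\rho$ is comparable to $rs$. Identifying fibers by parallel transport along rays, we have
\begin{equation}\label{cone}
D_{g_p}(r^{-1}\phi)=r^{-2}(c_r\,r\partial_r+B)\phi.
\end{equation}
Here $B$ is locally the spin Dirac operator of $L$ twisted by a flat bundle, and it anticommutes with $c_r$. For $\xi\in\RR$ put $B_\xi=B+i\xi c_r$. Near $q_j$ we have $g_L=ds^2+\sin^2s\,d\theta^2$ and
\begin{equation}\label{polar}
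B_\xi=c_s\big(\nabla_s+\tfrac12\cot s\big)+i\xi c_r+\frac{\cA}{\sin s},
\end{equation}
with $\cA$ as in the previous proof. The next lemma assumes no relation between $\alpha_j$ and $\alpha^0_j$.

\begin{lemm}\label{lem.link}
If $B_\xi\phi=0$ on $L^\circ=L\setminus\{q_j\}$ and $s^{-1/2}\phi\in L^2$, then $\phi=0$.
\end{lemm}

\begin{proof}
The integrability of $|\phi|^2/s$ allows us to integrate by parts. Since $B$ and $ic_r$ are symmetric and anticommute, $\operatorname{Re}\int\bangle{B\phi,ic_r\phi}=0$. Thus $\xi\phi=0$ and $B\phi=0$.

Near $q_j$, expand $(\sin s)^{1/2}\phi$ in eigensections of the symmetric operator $c_s\cA$. By \eqref{polar}, the coefficient belonging to an eigenvalue $\lambda$ is a multiple of $\tan^\lambda(s/2)$. Integrability forces $\lambda>0$, and then \eqref{gap} gives $\lambda\ge m_j:=\alpha^0_j/(2\alpha_j)$. Hence
\[
|\phi|=O(s^{m_j-1/2})\quad\text{near }q_j.
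\]
On the other hand, $B^2=\nabla^*\nabla+\frac12$, and harmonic spinors on a surface satisfy the refined Kato inequality $|\nabla\phi|^2\ge2|\nabla|\phi||^2$. Therefore $\Delta\log|\phi|\ge\frac12$ wherever $\phi\ne0$.

Solve the Poisson equation on $L$ to find a function $f$ such that $\Delta f$ is constant on $L^\circ$ and $f=(\frac12-m_j)\log s+O(1)$ near each $q_j$. By the divergence theorem, and the Gauss--Bonnet formula for $L$ and $L_0$,
\[
|L|\,\Delta f=-\sum_j\alpha_j\big(\tfrac12-m_j\big)=\tfrac12\sum_j(\alpha^0_j-\alpha_j)=\tfrac12(|L_0|-|L|),
\]
where $|\cdot|$ denotes area. If $\phi\not\equiv0$, then $\log|\phi|+f$ is bounded above, and
\[
\Delta(\log|\phi|+f)\ge\frac{|L_0|}{2|L|}>0\quad\text{where }\phi\ne0.
\]
This function extends across the $q_j$ to a nonconstant subharmonic function on a compact Riemann surface, which is impossible.
\end{proof}

\begin{lemm}\label{lem.vertex}
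For each vertex $p$ there is a constant $C$ such that $\|\rho^{-1/2}\psi\|\le C\|\rho^{1/2}D\psi\|$ for all $\psi\in\cW$ supported sufficiently near $p$.
\end{lemm}

\begin{proof}
As in Lemma \ref{lem.edge}, we may assume that $g=g_p$. By \eqref{cone} and Plancherel's theorem in the variable $\log r$, it suffices to prove that
\begin{equation}\label{linkest}
\|s^{-1/2}\phi\|\le C\|s^{1/2}B_\xi\phi\|
\end{equation}
for all $\phi$ with compact support in $L^\circ$, uniformly in $\xi$. For $\phi$ supported near one $q_j$, this follows from \eqref{polar} by the anticommutation argument of Lemma \ref{lem.edge}, with $\sin s$ in place of $r$. A partition of unity then gives a compact set $K\subset L^\circ$ such that
\[
\|s^{-1/2}\phi\|\le C\big(\|s^{1/2}B_\xi\phi\|+\|\phi\|_{L^2(K)}\big)\quad\text{for all }\phi\text{ and }\xi.
\]

Suppose that $\|s^{-1/2}\phi_n\|=1$ and $\|s^{1/2}B_{\xi_n}\phi_n\|\to0$. Then $\|\phi_n\|_{L^2(K)}$ stays away from zero. For each cutoff $\chi$ supported in $L^\circ$, the quantity
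\[
\|B(\chi\phi_n)\|^2+\xi_n^2\|\chi\phi_n\|^2=\|B_{\xi_n}(\chi\phi_n)\|^2
\]
is bounded. Hence $\xi_n$ is bounded, and $\phi_n$ is bounded in $H^1_{\rm loc}(L^\circ)$. A subsequence converges to a nonzero section that contradicts Lemma \ref{lem.link}. This proves \eqref{linkest}.
\end{proof}

\begin{prop}\label{prop.fredholm}
For every polyhedral metric $g$ and every bounded symmetric endomorphism $V$ of $\cS$, the operator $D_g+V:\cW\to\cL$ is Fredholm, and its range is the annihilator of its kernel. The map $g\mapsto D_g$ is continuous from the piecewise $C^1$ topology to the operator norm.
\end{prop}

\begin{proof}
Lemmas \ref{lem.edge} and \ref{lem.vertex}, a Lipschitz partition of unity on $Y$, and \eqref{wgarding} give
\[
\|\psi\|_\cW\le C\big(\|(D+V)\psi\|_\cL+\|\psi\|_\cL\big).
\]
The inclusion $\cW\subset\cL$ is compact, so the kernel is finite dimensional and the range is closed. The dual of $\cL$ consists of the sections with $\rho^{-1/2}\phi\in L^2$. By \eqref{maxdom}, the annihilator of the range is the kernel in $\cW$. Continuity follows from \eqref{perturb}.
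\end{proof}

\subsection{Regularity}

The angle comparison enters in the following proposition.

\begin{prop}\label{prop.regularity}
Suppose that $\alpha_e(g)\le\alpha_e(g_0)$ along every edge. If $\psi\in\cW$ and $D\psi\in L^2$, then $\psi\in\cH_g$.
\end{prop}

\begin{proof}
\emph{Step 1.} Assume that $\alpha_e(g)<\alpha_e(g_0)$ on every closed edge. We claim that every $\psi$ with $\psi,D\psi\in L^2$ lies in $\cH_g$, so that $D$ is self-adjoint in $L^2$ with domain $\cH_g$. The claim is local, so we may assume that $\psi$ is supported near a point $p\in\Gamma$.

Suppose first that $p$ is an interior point of an edge. In a small neighborhood of $p$, Lemma \ref{lem.edge} holds with some $m>\frac12$, and $|\nabla r|\le2m'$ for some $m'<m$. Let $\eta=\min(r^{-1/2},r^{1/2}/\ep)$. Then $|\nabla\eta|\le m'\eta/r$, and $\eta\psi\in\cW$ by \eqref{maxdom}. Applying the lemma to $\eta\psi$ gives
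\begin{equation}\label{agmon}
(m-m')\|r^{-1/2}\eta\psi\|\le\|r^{1/2}\eta D\psi\|\le\|D\psi\|.
\end{equation}
Letting $\ep\to0$, we get $\psi/r\in L^2$. We may now cut off $\psi$ at $r\sim\ep$, apply \eqref{garding}, and conclude that $\psi\in\cH_g$.

Next let $p$ be a vertex, and let $r$ be the $g_p$-distance to $p$. We already know that $\psi$ is of class $\cH_g$ away from $p$. The metric $\hat g=r^{-2}g$ is asymptotic to the cylinder over $L$, with $R(\hat g)=2+O(r)$ and $H_F(\hat g)=O(r)$. Its Dirac operator, formed with the isometry $r^{-1}U_g$, is $r^2Dr^{-1}$, and Lemma \ref{lem.lich} applies to it. Since $\frac14R(\hat g)\to\frac12>\frac49$, formula \eqref{lich} for $\hat g$ and the trace inequality yield
\[
\|r^{1/2}D\phi\|\ge\tfrac23\|r^{-1/2}\phi\|
\]
for all $\phi\in\cH_g$ supported in a small punctured neighborhood of $p$. By cutting off near $p$, this inequality extends to $\phi=\eta\psi$. Hence \eqref{agmon} holds with $m=\frac23$, and the claim follows as before.

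\emph{Step 2.} In the general case, Lemma \ref{lem.strict} provides polyhedral metrics $g_n\to g$, converging smoothly on each tetrahedron, to which Step 1 applies. By self-adjointness we can solve
\[
(D_{g_n}+i)\phi_n=(D_g+i)\psi,\qquad\phi_n\in\cH_{g_n},
\]
with $\|\phi_n\|$ and $\|D_{g_n}\phi_n\|$ bounded. By \eqref{garding}, $\|\nabla^{g_n}\phi_n\|$ is bounded as well. A subsequence converges weakly in $H^1_{\rm loc}(Y^\circ)$ to some $\phi\in\cH_g$ with $(D_g+i)(\phi-\psi)=0$. Since $\phi-\psi\in\cW$ and $D_g$ is symmetric on $\cW$, we conclude that $\psi=\phi$.
\end{proof}

\subsection{Existence}

A convex flat polyhedron has nonnegative curvature in the sense of Alexandrov \cite[Chapter 12]{AKP}. A complete, locally compact space of nonnegative curvature that contains a line splits it off isometrically \cite[Theorem 10.5.1]{BBI}. As in \cite{CG}, it follows that the universal cover of $(M,g_0)$ is a product $\tilde M=\RR^k\times Z$ with $Z$ compact, and that deck transformations preserve the splitting.

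By Bieberbach's theorem, we may pass to a finite cover and assume that the deck transformations preserve orientation and act on $\RR^k$ through a lattice of translations. If $k=0$ we take $M=\tilde M$; in this case $\partial M\ne\emptyset$ by \eqref{top}.

Let $x:\tilde M\to\RR^k$ be the projection. We identify $a\in\RR^k$ with the $1$-form $d\bangle{a,x}$ on $M$. It is parallel and has no normal component along $\partial M$, so it extends to an invariant parallel section of $T_0$. Let $\Lambda\subset\RR^k$ be the lattice of those $a$ for which $e^{i\bangle{a,x}}$ descends to $M$. Lemma \ref{lem.lich} holds, with the same proof, for $\nabla+ia$ and $D+ic(a)$.

\begin{lemm}\label{lem.model}
Let $g=g_0$. The invariant kernel of $D+ic(a)$ in $\cW$ is zero unless $a\in\Lambda$. For $a=0$ it is $\cP=\bigwedge^*\CC^k\otimes\cP_0$, where $\cP_0$ is a nonzero space of parallel forms of even degree.
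\end{lemm}

\begin{proof}
Let $\cP$ be the space of forms on $\tilde M$ which are parallel away from the edges and have no normal component along $\partial\tilde M$. It is preserved by exterior and interior multiplication by $\RR^k$. Hence $\cP=\bigwedge^*\CC^k\otimes\cP_0$, where $\cP_0$ is the subspace annihilated by these interior multiplications. Clearly $1\in\cP_0$.

A $1$-form in $\cP_0$ is the differential of a piecewise linear function $f$ that is constant along $\RR^k$. Integrating by parts over the product of a ball in $\RR^k$ with $Z$ gives $\int|df|^2=0$. A nonzero $3$-form in $\cP_0$ would require $k=0$ and $\partial M=\emptyset$, which is excluded. Thus $\cP_0$ is even. If $k\ge1$, it is spanned by $1$ and possibly the area form of a two-dimensional $Z$. So in all cases the deck transformations act trivially on $\cP$, and $\cP$ lies in the kernel for $a=0$.

Conversely, by Proposition \ref{prop.regularity} and \eqref{lich}, any $\psi$ in the kernel satisfies $(\nabla^0+ia)\psi=0$. If $\psi$ is invariant, it has no normal component along $\partial M$, so $e^{i\bangle{a,x}}\psi\in\cP$ on $\tilde M$. This form descends to $M$, and therefore $\psi=0$ or $a\in\Lambda$.
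\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.existence}]
For any polyhedral metric $g$ and $a,b\in\RR^k$, consider
\[
Q^g_{a,b}=D_g+ic(a)+\hat c(b),
\]
as an operator from the even invariant part of $\cW$ to the odd invariant part of $\cL$. By Proposition \ref{prop.fredholm} it is Fredholm, and its cokernel is dual to the kernel of the same expression on odd invariant sections. Multiplication by $e^{i\bangle{\lambda,x}}$, $\lambda\in\Lambda$, intertwines $Q^g_{a+\lambda,b}$ with $Q^g_{a,b}$. We thus have a Fredholm family over $X=(\RR^k/\Lambda)\times\RR^k$.

The symmetric operator $\hat c(b)$ anticommutes with $D_g+ic(a)$. Pairing the equation $(D_g+ic(a)+\hat c(b))\psi=0$ with $\hat c(b)\psi$ gives $|b|^2\|\psi\|^2=0$ for $\psi\in\cW$. So the family is invertible for $b\ne0$, and it has an index in the compactly supported $K$-theory of $X$. Using the path $(1-t)g_0+tg$ and Proposition \ref{prop.fredholm}, we see that this index does not depend on $g$.

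For $g_0$, Lemma \ref{lem.model} shows that the family is invertible except at $(0,0)$. The operators preserve $\cP$ and its orthogonal complement. Near $(0,0)$ the family is therefore the direct sum of an invertible family and of
\[
(b+ia)\wedge{}+(b-ia)\lrcorner:\ \textstyle\bigwedge^{\rm even}\CC^k\otimes\cP_0\longrightarrow\bigwedge^{\rm odd}\CC^k\otimes\cP_0.
\]
This is $\dim\cP_0$ times the Bott element, so the Chern character of the index integrates over $X$ to $\pm\dim\cP_0\ne0$. (For $k=0$ this just says that the ordinary index is $\dim\cP_0$.)

Hence, for the given metric $g$, some $Q^g_{a,0}$ is not invertible. Its kernel or cokernel provides a nonzero invariant solution $\psi\in\cW$ of pure parity. By Proposition \ref{prop.regularity}, $\psi\in\cH_g$.
\end{proof}

\section{Comparison and rigidity}

Let $a$ and $\psi$ be given by Theorem \ref{thm.existence}. By \eqref{lich} and invariance, on the finite cover in question we have
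\begin{equation}\label{energy}
\int_M\big(4|(\nabla+ia)\psi|^2+R(g)|\psi|^2\big)+2\sum_F\int_FH_F(g)|\psi|^2=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.comparison}]
The refined Kato inequality in dimension three states that $|(\nabla+ia)\psi|^2\ge\frac32|\nabla|\psi||^2$. By \eqref{energy}, the function $|\psi|$ satisfies the required inequality on the cover. On the original manifold, let $u^2$ be the sum of $|\psi|^2$ over each fiber. Then $|\nabla u|^2$ is at most the corresponding sum of $|\nabla|\psi||^2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigidity}]
By \eqref{energy}, $(\nabla+ia)\psi=0$. On $\tilde M$, the real or the imaginary part of $e^{i\bangle{a,x}}\psi$ is nonzero. After normalizing it we obtain a real, parallel unit section $\phi$ of pure parity, with no normal component along $\partial\tilde M$. We extend it invariantly to the double of $\tilde M$.

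Let $p$ be an interior point of an edge, and use the notation of Lemma \ref{lem.edge}. Since $\nabla^g\phi=0$, the first estimate in \eqref{perturb} shows that the operator $\nabla'$ of $g_p$ satisfies $|\nabla'\phi|\le\frac12+o(1)$ on small circles centered at $p$. Comparing with \eqref{gap}, we get $\alpha^0\le\alpha$. Hence $\alpha_e(g)=\alpha_e(g_0)$.

At each point there is a unique isometry $\Phi:T_g\to T_0$ such that
\[
c(v)\phi=\hat c(\Phi v)\phi\qquad\text{for all }v\in T_g.
\]
Indeed, $\Phi=U_g$ if $\phi=1$, and $\Phi=-U_g$ if $\phi$ is the volume form. The general case follows because the group $\mathrm{Spin}(3)$ generated by the products $\hat c(w)\hat c(w')$ of unit vectors commutes with $c$ and acts transitively on the real unit forms of each parity.

Since $\phi$, $c$ and $\hat c$ are parallel on each tetrahedron and continuous across the triangles, so is $\Phi$. Thus $g$ is flat on each tetrahedron. Along a triangle of the double, the Levi-Civita connections of the two sides both equal $\Phi^{-1}\nabla^0\Phi$, so the outward second fundamental forms add up to zero. In particular, boundary triangles are totally geodesic. If $\nu$ and $N$ are the outward unit normals of $\partial\tilde M$ for $g$ and $g_0$, then $N\lrcorner\phi=0$ gives $c(\nu)\phi=\hat c(N)\phi$. That is, $\Phi\nu=N$.

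Finally, let $e$ be an edge of the double with angle less than $2\pi$, and let $w$ be a parallel unit section of $T_0$ near the interior of $e$ pointing along $e$. The field $\Phi^{-1}w$ is parallel, so it extends smoothly to $e$ in each adjacent tetrahedron. Its values at a point of $e$ are matched by the gluing maps, whose composition is a nontrivial rotation about $e$. Therefore $\Phi^{-1}w$ is tangent to $e$, and $e$ is a geodesic.
\end{proof}

\section{Non-convex case}

In this section we prove Theorem \ref{thm.converse}. The double $Y$ now has an edge $e$ of angle $\alpha>2\pi$. Put $\beta=2\pi/\alpha\in(0,1)$. Near the midpoint of $e$, the flat manifold $Y^\circ$ is modelled on
\[
\Omega=\{(r,\theta,z):r>0,\ \theta\in\RR/\alpha\ZZ,\ z\in\RR\},\qquad dr^2+r^2d\theta^2+dz^2.
\]
Let $\iota$ act on $\Omega$ by $\theta\mapsto-\theta$. We write $2$-tensors as matrices in local Euclidean coordinates, and apply $\curl$ and $\Div$ to each row. For a matrix $S$, let $S^\circ$ be its trace-free symmetric part.

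\begin{lemm}\label{lem.E}
There is an invariant smooth $2$-tensor $E$ with compact support in $\Omega$ such that $S=\curl E$ satisfies $\int_\Omega(\tr S)^2>6\int_\Omega|S^\circ|^2$.
\end{lemm}

\begin{proof}
With $K_\beta$ the modified Bessel function, the function
\[
f=\int_1^2K_\beta(\xi r)e^{i(\beta\theta+\xi z)}\,d\xi
\]
is harmonic on $\Omega$. Put $\tau=-\partial_zf$ and
\[
w=\curl(fe_z)+i\nabla f=\Big(\partial_rf+\frac\beta rf\Big)(ie_r-e_\theta)+i\,\partial_zf\,e_z.
\]
Then $\nabla\tau+\curl w=0$. We have $K_\beta'(t)+\beta K_\beta(t)/t=-K_{1-\beta}(t)$, and both $\beta$ and $1-\beta$ lie in $(0,1)$. Hence $\tau$ and $w$ are square integrable on $\Omega$.

The tensor $\tau\delta_{jl}+\sum_m\epsilon_{jlm}w_m$ is thus in $L^2$, is divergence free, and has no trace-free symmetric part. Take its real part, and let $S$ be the component of this with $\iota^*S=-S$. Then $S$ has the same three properties, and $\tr S\not\equiv0$. It suffices to show that $S$ lies in the $L^2$ closure of $\{\curl E:E\in C^\infty_c(\Omega)\}$. Indeed, since $\iota$ reverses orientation, the approximating tensors $E$ can then be replaced by their invariant parts.

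Let $W\in L^2$ be orthogonal to every $\curl E$, so that $\curl W=0$ weakly. We must show that $\int\bangle{S,W}=0$. The Fourier transform of $S$ in $z$ is supported in $1\le|\xi|\le2$, so we may assume the same of $W$. Then $V=\partial_z^{-1}(We_z)$ is an $L^2$ vector field with $\nabla V=W$. By truncation and logarithmic cutoffs, as in Section \ref{sec.prelim}, $V$ is an $H^1$ limit of vector fields with compact support in $\Omega$. Since $\Div S=0$, we get $\int\bangle{S,\nabla V}=0$.
\end{proof}

We recall a formula for the scalar curvature of a $3$-manifold in terms of an orthonormal coframe $\vartheta^j$. It follows from the structure equations, and is familiar in teleparallel gravity; compare \cite{Ne}. If $d\vartheta^j=\sum_lS_{jl}*\vartheta^l$ and $T_m=\sum_{j,l}\epsilon_{jlm}S_{jl}$, then
\begin{equation}\label{coframe}
R=q+\tfrac12|T|^2-2\Div T,\qquad q=\tfrac16(\tr S)^2-|S^\circ|^2.
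\end{equation}
The function $q$ and the vector field $T$ are unchanged by constant orthogonal transformations of the coframe.

\begin{proof}[Proof of Theorem \ref{thm.converse}]
Rescale the tensor $E$ of Lemma \ref{lem.E}, and place it near the midpoint of $e$, together with its mirror image if $e$ is an interior edge of $M$ and $\partial M\ne\emptyset$. For small $t$, let $g_t$ be the metric with local orthonormal coframes $\vartheta^j=dx^j+t\sum_lE_{jl}dx^l$. It is invariant, smooth on $Y^\circ$, and equal to $g_0$ near $\Gamma$.

The quantities in \eqref{coframe} are globally defined and vanish near $\Gamma$. They satisfy $T_t=O(t)$ and $q_t=t^2\bar q+O(t^3)$, where $\int\bar q>0$ by Lemma \ref{lem.E}. For $v\in H^1(Y)$, integration by parts gives
\begin{equation}\label{square}
\int_Y\big(8|\nabla v|^2+R(g_t)v^2\big)=\int_Y\big(q_tv^2+\tfrac12|vT_t+4\nabla v|^2\big).
\end{equation}

Let $\lambda_t$ be the first eigenvalue of $-8\Delta+R(g_t)$ on $Y$, and let $v_t\ge0$ be an eigenfunction of mean square $1$. Suppose that $\lambda_t\le0$ along a sequence of nonzero $t\to0$. Then \eqref{square} gives $\|\nabla v_t\|=O(t)$, so $v_t\to1$ in $L^2$. But then the right side of \eqref{square} is at least $t^2(\int\bar q+o(1))>0$, a contradiction. We may therefore fix $t$ with $\lambda_t>0$.

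The first eigenvalue is simple, so $v_t$ is invariant. By Lemma \ref{lem.smooth}, we can replace $v_t$ by a positive invariant function $u$ which is smooth on $Y^\circ$ and on each closed tetrahedron, and for which $-8\Delta u+R(g_t)u$ has a positive lower bound. Then $g=u^4g_t$ is a polyhedral metric with $R(g)>0$. It is conformal to $g_0$ near $\Gamma$, so it has the same angles. It is smooth across every open triangle of $Y$, so $H_F(g)=0$ for all $F$. Its restriction to $M$ is the required metric.
\end{proof}

\appendix
\section{}

The first lemma was used in Proposition \ref{prop.regularity}, and the second in Section 4.

\begin{lemm}\label{lem.strict}
For each polyhedral metric $g$ on $Y$ there is a piecewise smooth tensor $h$ such that, for small $t>0$, $g+th$ is a polyhedral metric with $\alpha_e(g+th)<\alpha_e(g)$ on every closed edge.
\end{lemm}

\begin{proof}
The derivative of $\alpha_e(g+th)(p)$ at $t=0$ depends linearly on the values of $h$ at $p$. By a partition of unity and compactness, it suffices to make these derivatives negative at one given point $p\in\Gamma$.

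Choose a vertex $o$ of the smallest simplex containing $p$. On each tetrahedron containing $p$, the inner product $g_p$ is determined by the lengths of the three edges at $o$ and the angles $a,b,c$ between them. Keep the lengths, and multiply the angles by $1-t$. These variations agree on the common triangles through $p$.

The dihedral angles at $o$ are the angles of the spherical triangle with sides $a,b,c$. If $\sigma<\pi$ is its semiperimeter, the angle $A$ opposite to $a$ satisfies
\[
\tan^2\frac A2=\frac{\sin(\sigma-b)\sin(\sigma-c)}{\sin\sigma\,\sin(\sigma-a)}.
\]
The logarithmic derivative of the right side at $t=0$ is
\[
\kappa(\sigma)+\kappa(\sigma-a)-\kappa(\sigma-b)-\kappa(\sigma-c),\qquad\kappa(y)=y\cot y.
\]
The function $\kappa$ is concave and strictly decreasing on $[0,\pi)$. Therefore
\[
\kappa(\sigma-b)+\kappa(\sigma-c)\ge\kappa(0)+\kappa(a)>\kappa(\sigma-a)+\kappa(\sigma),
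\]
and $A$ has negative derivative.
\end{proof}

\begin{lemm}\label{lem.smooth}
Let $g$ be an invariant metric which is smooth on $Y^\circ$ and equals $g_0$ near $\Gamma$. Put $P=-8\Delta+R(g)$. Let $v\in H^1(Y)$ be a nonnegative invariant eigenfunction of $P$ with positive eigenvalue. Then there is a positive invariant function $u$, smooth on $Y^\circ$ and on each closed tetrahedron, with $\inf Pu>0$.
\end{lemm}

\begin{proof}
The De Giorgi--Nash--Moser theory applies in bi-Lipschitz charts of $Y$. Thus $v$ is positive and H\"older continuous with some exponent $\gamma\in(0,1)$, and $\inf Pv>0$. Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We modify $v$ in two steps, both carried out invariantly.

Let $r$ be the distance to a vertex $p$. Difference quotients with respect to dilations, together with the Caccioppoli inequality and local boundedness on dyadic annuli, give $|v-v(p)|+r|\partial_rv|\le Cr^\gamma$. With a fixed radial cutoff $\chi\ge0$ equal to $1$ near $p$, replace $v$ by
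\[
v-\eta(r/\ep)\,(v-v(p))+\ep^{\gamma/2}\chi\,\frac{\ep}{(r^2+\ep^2)^{1/2}}.
\]
The Laplacian of the second term is $O(\ep^{\gamma-2})$ and is supported in $r\le2\ep$. The negative Laplacian of the third term is at least $C^{-1}\ep^{\gamma/2-2}$ there, and at least $-o(1)$ everywhere. Doing this at every vertex with $\ep$ small, we obtain a positive function $v_1$ with $\inf Pv_1>0$. Near each vertex it is a smooth function of $r^2$, hence smooth on each tetrahedron.

Next use cylindrical coordinates $(\rho,\theta,z)$ around a compact subsegment of an open edge. By difference quotients in $z$, all the functions $\partial_z^jv$ are H\"older continuous there. So are the $\partial_z^jv_1$, and $\Delta v_1$ is bounded. Hence the restriction $\bar v(z)$ of $v_1$ to the edge is smooth. Moreover $\partial_z^j(v_1-\bar v)=O(\rho^\gamma)$, and interior estimates give $\partial_\rho v_1=O(\rho^{\gamma-1})$.

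Choose a cutoff $\zeta(z)$, compactly supported in the open edge, that equals $1$ near the part where $v_1$ is not yet piecewise smooth. Let $\chi\ge0$ be a fixed product of cutoffs in $\rho$ and $z$ that equals $1$ near $\{\rho=0,\ z\in\operatorname{supp}\zeta\}$. With a new $\ep$, replace $v_1$ by
\[
v_1-\zeta(z)\eta(\rho/\ep)\,(v_1-\bar v)-\ep^{\gamma/2}\chi\log(\rho^2+\ep^2).
\]
Again the Laplacian of the second term is $O(\ep^{\gamma-2})$. The negative Laplacian of the third term is at least $C^{-1}\ep^{\gamma/2-2}$ on the support of the second, and at least $-C\ep^{\gamma/2}|\log\ep|$ everywhere. Since $\rho^2$ and $z$ are polynomials on each tetrahedron, the new function is piecewise smooth along the whole edge. Doing this for every edge with $\ep$ small gives $u$.
\end{proof}

\end{document}
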